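\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand\Ex{\mathsf{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\R{\mathbb R}
\newcommand\uno{\mathbf{1}}
\newcommand\ep{\varepsilon}
\newcommand\Gc{\mathcal G}
\newcommand\Bc{\mathcal B}
\newcommand\Sc{\mathcal S}
\newcommand\Fc{\mathcal F}
\newcommand\Lc{\mathcal L}
\newcommand\wt{\widetilde}
\newcommand\AND{\quad\text{and}\quad}

\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\newtheorem{cor}[equation]{Corollary.}
\theoremstyle{mydef}
\newtheorem{dfn}[equation]{Definition.}

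\begin{document}
\title[Queueing processes without moment assumptions]
{Recurrence of 2-dimensional queueing processes without moment
assumptions, and the corners of a planar random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(n)$ be a random walk in the plane. Each of the four choices of signs
for its coordinates drives a 2-dimensional Lindley process. That process is at
the origin exactly when $S(n)$ lies in the corresponding corner of the bounding
box of the past trajectory. We prove that at least one of the four processes is
recurrent whenever each coordinate, on its own, keeps either sign for $n$ steps
with probability of order $n^{-1/2}$. No moments and no scaling limit are
assumed, and the dependence between the coordinates is arbitrary. In particular,
\emph{every} symmetric random walk in the plane visits a corner of its bounding
box infinitely often. This fails in dimension three. We deduce a moment-free
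sufficient condition for recurrence which takes the place of non-negative
correlation. We also show that first moments suffice for the coordinates with
positive drift. The main part of the paper concerns exit times from quadrants.
\end{abstract}

\maketitle
\baselineskip 15pt

\section{Introduction}\label{sec:intro}

Successive waiting times at a single server obey the recursion
$$
W(n)=\max\{0,\,W(n-1)-X(n)\},\qquad W(0)=0,
$$
of {\sc Lindley}~\cite{Li}, where the $X(n)$ are i.i.d.\ copies of a random
variable $X$. Write $S(n)=X(1)+\dots+X(n)$. In dimension one, Wiener--Hopf theory
decides recurrence for every law of $X$. It shows in particular that at least
one of the two processes driven by $X$ and by $-X$ is recurrent; see
{\sc Feller}~\cite[Ch.~XII]{Fe}.

For several queues with dependent inputs, $X$ is a vector and the maximum is
taken in each coordinate. We call the process \emph{recurrent} if it returns to
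the origin infinitely often with probability one. {\sc Peign\'e and
Woess}~\cite{PW} studied the case $X=(X_1,X_2)$. For centered $X$ with correlation
coefficient $\rho$ and a finite moment of order
$\max\{2+\delta,\pi/\arccos(-\rho)\}$, they proved that $W(n)$ is recurrent if and
only if $\rho\ge0$. They also proved null recurrence when $X_1$ is centered and
$X_2$ has positive mean, under moments of order $2+\delta$ for $X$ and $3+\delta$
for $X_2^-$, and they asked whether the last condition can be weakened.

Their centered case rests on the theory of exit times from cones of
{\sc Denisov and Wachtel}~\cite{DW1}; see \cite{DW2} for weaker moment conditions.
The role of the sign of $\rho$ goes back to {\sc Klein Haneveld and
Pittenger}~\cite{KP}. Further results are due to {\sc Cygan and Kloas}~\cite{CK},
to {\sc da Costa, Menshikov and Wade}~\cite{CMW} on passage times, to
{\sc Nguyen and Wachtel}~\cite{NW} on walks with drift, and to {\sc Cygan,
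Denisov, Palmowski and Wachtel}~\cite{CDPW} on stable domains of attraction.
Except where independence or a correlation inequality reduces the question to
dimension one, the results known to us require second moments or a scaling limit.

The criterion $\rho\ge 0$ has a consequence that makes sense for any law. Changing
the sign of one coordinate changes the sign of $\rho$, so that one of the two
resulting processes is recurrent. The purpose of this paper is to show that this
alternative does not depend on moments or on a scaling limit.

\begin{dfn}\label{def:bal}
A real random variable is \emph{balanced} if the random walk $Z(n)$ which it
generates satisfies
$$
\Prob[Z(k)\ge0\text{ for all }k\le n]=O(n^{-1/2})\AND
\Prob[Z(k)\le0\text{ for all }k\le n]=O(n^{-1/2}).
$$
\end{dfn}

Every symmetric random variable other than $0$ is balanced, however heavy or
irregular its tails are. So is every non-zero centered variable with finite
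variance. For a pair of signs $e=(e_1,e_2)$, let $W_e(n)$ be the Lindley process
driven by $(e_1X_1,e_2X_2)$, so that $W=W_{++}$.

\begin{thm}\label{thm:main1}
\emph{(a)} If $X_1$ and $X_2$ are balanced, then at least one of the four
processes $W_e$ is null recurrent.
\\[4pt]
\emph{(b)} If $X$ has the same law as $-X$, and
$$
\Prob[X_1\ge a,\;X_2\ge b]\;\ge\;\Prob[X_1\ge a,\;X_2\le-b]\qquad
\text{for all }\;a,b>0,
$$
then $W$ is recurrent.
\\[4pt]
\emph{(c)} Let $X=(X_1,\dots,X_d)$ with $\Prob[X\in(0,\infty)^d]>0$. If $X_1$ is
balanced and $X_2,\dots,X_d$ are integrable with positive means, then $W$ is null
recurrent.
\end{thm}

Statement (a) is the main one. Statement (b) applies, for instance, to every law
which is invariant under the reflections in the two axes. Statement (c) answers
the question from \cite{PW} as far as recurrence is concerned: one moment is
enough. The \emph{bounding box} at time $n$ is the smallest closed rectangle with
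sides parallel to the axes that contains $S(0),\dots,S(n)$.

\begin{cor}\label{cor:corner}
Let $S(n)$ be any symmetric random walk in $\R^2$. Almost surely, $S(n)$ is a
corner of the bounding box for infinitely many $n$.
\end{cor}

As in P\'olya's theorem, dimension two is critical here, but the conclusion also
holds for walks which are themselves transient. As in \cite{PW}, the proofs go
through exit times.

\begin{dfn}\label{def:exit}
Let $Q_e=\{x\in\R^2: e_1x_1\ge0,\ e_2x_2\ge0\}$, and let
$\tau_e=\inf\{n\ge1:S(n)\notin Q_e\}$. In $\R^d$, we write $\tau_+$ for the exit
time from $[0,\infty)^d$.
\end{dfn}

\begin{lem}\label{lem:rel}
$\Prob[W_e(n)=0]=\Prob[\tau_e>n]$. Thus $W_e$ is recurrent if and only if
$\Ex(\tau_e)=\infty$. The same holds in $\R^d$ for $W$ and $\tau_+$.
\end{lem}

\begin{thm}\label{thm:main2}
\emph{(a)} Let $X_1$ and $X_2$ be balanced, and suppose that
$\Ex(\tau_{++})<\infty$ and $\Ex(\tau_{--})<\infty$. Then $\Prob[X_1X_2<0]>0$, and
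$\Ex(\tau_e)=\infty$ for each $e\in\{+-,-+\}$ such that $X$ lies in the interior
of $Q_e$ with positive probability.
\\[4pt]
\emph{(b)} Under the assumptions of Theorem \ref{thm:main1}(c),
$\;\Prob[\tau_+>n]=n^{-1/2+o(1)}$.
\end{thm}

There is very little room in (a). For independent coordinates, all four tails
have order $1/n$, so that the loss of a factor $(\log n)^{1+\ep}$ would be fatal.
The idea is as follows. The two finite expectations allow us to cut paths into
i.i.d.\ blocks whose displacements all lie in $Q_{+-}\cup Q_{-+}$. For such
displacements, a correlation inequality compares survival in $Q_{+-}$ with that
of two independent walks. The price is that a block can leave $Q_{+-}$ between
its endpoints. We use the two finite expectations a second time to show that this
costs only a factor $(\log n)^{o(1)}$.

The tools have classical ancestors. The first half of our block decomposition is
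the factorization at the exit time from a cone of {\sc Greenwood and
Shaked}~\cite{GS} and {\sc Mogul'skii and Pecherskii}~\cite{MP}. The two-sided
form is a factorization of a free monoid in the sense of \cite[Ch.~5]{Lo}. The
correlation inequality is of the supermodular kind considered by {\sc
Tchen}~\cite{Tc}, proved by comparing generators as in {\sc Herbst and
Pitt}~\cite{HP}.

Section \ref{sec:dim1} contains the one-dimensional estimates, and
\S\ref{sec:dim2} the proof of Theorem \ref{thm:main2}. In \S\ref{sec:Lindley} we
return to the queueing process and discuss what remains open. We write
$f\lesssim g$ if $f\le Cg$ with a constant that depends only on the law of $X$,
and $f\asymp g$ if also $g\lesssim f$.

\section{Dimension one: exit times from the half-line}\label{sec:dim1}

In this section, $Z(n)$ is a real random walk whose step is not almost surely
zero. Put $u_\pm(n)=\Prob[\pm Z(k)\ge0\text{ for all }k\le n]$ and
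$U_\pm(r)=\sum_n r^nu_\pm(n)$ for $0<r<1$. By the formula of Sparre Andersen
\cite[Ch.~XII]{Fe}, $\log U_\pm(r)=\sum_{n\ge1}r^n\,\Prob[\pm Z(n)\ge0]/n$. Since
$\sum_n\Prob[Z(n)=0]/n<\infty$,
\begin{equation}\label{eq:WH}
U_+(r)\,U_-(r)\asymp(1-r)^{-1}.
\end{equation}
The sequences $u_\pm$ are decreasing. Therefore the step is balanced if and only
if both $U_\pm(r)\lesssim(1-r)^{-1/2}$, and by \eqref{eq:WH} this holds if and only
if both $U_\pm(r)\gtrsim(1-r)^{-1/2}$. Symmetric steps are thus balanced; for
centered steps with finite variance, see \cite[XVIII.5]{Fe}.

From now on, let the step be balanced. Taking $1-r=1/(Kn)$ with a large constant
$K$ in $U_\pm(r)\le C\sqrt n+u_\pm(n)/(1-r)$, we get
\begin{equation}\label{eq:half}
u_\pm(n)\asymp n^{-1/2}.
\end{equation}
In particular, the walk oscillates. For $x\ge0$, let
$$
\begin{aligned}
V(x)&=\sum_{n\ge0}\Prob\bigl[Z(n)=\min_{k\le n}Z(k)\ge-x\bigr],\\
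V^*(x)&=\sum_{n\ge0}\Prob\bigl[\min_{k\le n}Z(k)\ge0,\;Z(n)\le x\bigr],
\qquad\AND\qquad h=V+V^*.
\end{aligned}
$$
Then $V$ and $V^*$ are the renewal functions of the weak descending and ascending
ladder heights, and they are exchanged when $Z$ is replaced by $-Z$. They are
finite, increasing, right-continuous, subadditive, at least $1$, and unbounded.
The renewal measure of a closed interval of length $x$ is at most $V(x)$,
respectively $V^*(x)$. We set $V=0$ on $(-\infty,0)$ and
$\tau_x=\inf\{n:x+Z(n)<0\}$. Since the walk oscillates, $V(x+Z(n\wedge\tau_x))$
is a martingale; see {\sc Bertoin and Doney}~\cite{BD}. Let $\Prob_x^\uparrow$ be
the law of the walk conditioned to stay non-negative. Up to time $n$ it has the
density
$$
V\bigl(x+Z(n)\bigr)\,\uno_{[\tau_x>n]}\big/V(x).
$$

Part (c) of the next lemma is a variant of the maximal inequality of
{\sc Pruitt}~\cite{Pr}.

\begin{lem}\label{lem:one}
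Let $x,a,r\ge0$ and $n\ge1$.
\\[3pt]
\emph{(a)} $\Prob[\tau_x>n]\lesssim V(x)/\sqrt n$, and hence
$\Ex(\tau_x\wedge n)\lesssim V(x)\sqrt n$.
\\[3pt]
\emph{(b)} The expected number of $k<\tau_x$ with $x+Z(k)\in[a,a+r]$ is at most
$h(a+r)\,h(r)$.
\\[3pt]
\emph{(c)} Let $\zeta\ge1$ be a stopping time for a filtration with respect to
which $Z$ is a random walk, and let $M=\max_{k\le\zeta}|Z(k)|$. For $\lambda>0$,
$$
\Prob[h(M)\ge\lambda]\lesssim\Ex(\zeta)/\lambda^2\AND
\Ex\bigl(h(M);\,h(M)\ge\lambda\bigr)\lesssim\Ex(\zeta)/\lambda.
$$
\emph{(d)} $\Prob^\uparrow_x\bigl[V(x+Z(n))>\lambda\bigr]\lesssim\sqrt n/\lambda$
for $\lambda\ge2V(x)$.
\end{lem}

\begin{proof}
Split a path at a time where it attains its minimum. This gives
$\sum_n r^n\,\Prob[\tau_x>n]\le V(x)U_+(r)$ for $0<r<1$, and (a) follows by
monotonicity in $n$. In (b), the minimum must lie in an interval of length $a+r$,
and the displacement after it in an interval of length $r$. The same splitting
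gives the bound $V(a+r)V^*(r)$.

For (c), let $T(r)$ be the mean exit time of $Z$ from $[-r,r]$. From any point of
$[0,r]$, the walk leaves $[0,r]$ within $\lceil2T(r)\rceil$ steps with probability
at least $1/2$. So with $n=K\lceil2T(r)\rceil$, it stays in $[0,r]$ for $2n$ steps
with probability at most $2^{-K}u_+(n)$. By \eqref{eq:half}, this is at most
$u_+(2n)/2$ if the constant $K$ is large. Hence the walk started at $0$ exceeds
$r$ before $\tau_0$ with probability $\gtrsim T(r)^{-1/2}$. Optional stopping
gives $V(r)\lesssim T(r)^{1/2}$. The same applies to $-Z$, so that
$h(r)^2\lesssim T(r)$.

Now concatenate independent copies of the path up to time $\zeta$. The result is
a copy of $Z$. It has left $[-r,r]$ by the end of the first piece with $M>2r$. By
Wald's identity, $T(r)\le\Ex(\zeta)/\Prob[M>2r]$. By subadditivity,
$\Prob[M>r]\lesssim\Ex(\zeta)/h(r)^2$ for all $r\ge0$. For $\lambda>h(0)$, apply
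this to half of the smallest $r$ with $h(r)\ge\lambda$. This gives the first
bound in (c), which is trivial for $\lambda\le h(0)$. Integration gives the second.

For (d), take $\zeta=\tau_x\wedge n$. On the event in question,
$V(x+Z(n))\le V(x)+h(M)$ forces $h(M)\ge\lambda/2$ and $V(x+Z(n))\le2h(M)$. Now
use (c) and (a).
\end{proof}

We shall also run walks in continuous time, with steps at the points of a Poisson
process of rate one. Conditioning on the number of steps shows that
\eqref{eq:half}, (a) and (d) remain true with a real time $t\ge1$ in the place of
$n$. In (b), the number of visits becomes the time spent in the interval.

The following is proved like the Lov\'asz local lemma.

\begin{lem}\label{lem:gap}
Let $(\Fc_j)$ be a filtration and $E\in\Fc_{j_0}$ with $\Prob(E)\ge1/2$. For
$j\ge j_0$, let $N_j\in\Fc_{j+1}$ satisfy
$\Prob[N_j\mid\Fc_{j-1}]\le\ep_j\le1/8$, where the $\ep_j$ are constants. Then
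$$
s_J:=\Prob\Bigl(E\cap\bigcap_{j_0\le j<J}N_j^c\Bigr)\;\ge\;
\frac12\prod_{j_0\le j<J}(1-2\ep_j).
$$
\end{lem}

\begin{proof}
Put $s_{j_0-1}=1$. Then $s_{j+1}\ge s_j-\ep_js_{j-1}$ for $j\ge j_0$. If
$s_{j-1}\le2s_j$, as is the case for $j=j_0$, it follows that
$s_{j+1}\ge(1-2\ep_j)s_j\ge s_j/2$. Induction concludes the proof.
\end{proof}

\section{Dimension two: exit times from the quadrants}\label{sec:dim2}

Until the proof of Theorem \ref{thm:main2}(a) is complete, we assume that $X_1$
and $X_2$ are balanced and that
\begin{equation}\label{eq:fin}
\Ex(\tau_{++})<\infty\AND\Ex(\tau_{--})<\infty.
\end{equation}
These assumptions are invariant under $X\mapsto-X$, so it suffices to treat
$e=+-$. We write $V_i$, $V_i^*$ and $h_i$ for the functions of \S\ref{sec:dim1}
that belong to $X_i$.

\bigskip

\textbf{Cutting paths into blocks}

\smallskip

To break ties, we attach to each step an independent third coordinate, uniform on
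$[-1,1]$. Write $y\succ x$ if the planar part of $y-x$ lies in
$Q_{++}\setminus\{0\}$, or if it is $0$ and the third coordinate of $y-x$ is
positive. This is a translation invariant partial order. We discard the null set
of paths with two equal vertices in $\R^3$. For two vertices $x,y$ of a path,
exactly one of $y\succ x$, $\;x\succ y$ and $(y_1-x_1)(y_2-x_2)<0$ then holds.
The third coordinate has no other role.

A \emph{path} is a finite, possibly empty, sequence of steps
$w=(w_1,\dots,w_n)$. Its vertices are its partial sums, including $0$, and $s(w)$
is its endpoint. Its \emph{reversal} is $w^*=(-w_n,\dots,-w_1)$. The
\emph{weight} is the measure on paths whose restriction to length $n$ is the law
of the first $n$ steps. Let $\tau\le\tau_{++}$ be the first $n\ge1$ for which
$S(n)\succ0$ fails. We use the following sets of paths.
\begin{itemize}
\item $\Gc$ consists of the paths all of whose vertices after the first are
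$\succ0$. Its weight is $\Ex(\tau)<\infty$.
\item $\Gc^*=\{w:w^*\in\Gc\}$ consists of the paths all of whose vertices before
the last are $\succ s(w)$. Its weight is at most $\Ex(\tau_{--})<\infty$.
\item $\Omega$ consists of the \emph{exit paths}, that is, the paths stopped at
time $\tau$. Its weight is $1$.
\item $\Bc$ consists of the \emph{blocks}. These are the concatenations
$b=\omega v$ with $\omega\in\Omega$, $v\in\Gc^*$ and $s_1(b)\,s_2(b)<0$.
\end{itemize}
The splitting $b=\omega v$ is unique. Let $\nu$ be the restriction of the weight
to $\Bc$.

Equivalently, a path of length $n$ with endpoint $s$ is a block if $s_1s_2<0$ and
there is $k\in\{1,\dots,n\}$ such that the vertices with index in $(0,k)$ are
$\succ0$, while those with index in $[k,n)$ are $\succ s$. Indeed, the exit time
is then at least $k$. This description has two consequences.
\begin{itemize}
\item[(B1)] Each vertex $x$ of a block $b$ satisfies $x_i\ge\min\{0,s_i(b)\}$ for
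$i=1,2$.
\item[(B2)] If $b=\omega v$ is a block, then so is $b^*$, and $v^*$ is an initial
piece of the exit path of $b^*$. Reversal carries $\nu$ to the corresponding
measure for $-X$.
\end{itemize}

\begin{lem}\label{lem:blocks}
\emph{(a)} $\nu$ is a probability measure. Every path has a unique factorization
$v\,b_1\cdots b_n\,u$ with $v\in\Gc^*$, $n\ge0$, $b_k\in\Bc$ and $u\in\Gc$.
\\[3pt]
\emph{(b)} Under $\nu$, both coordinates $s_i(b)$ are balanced. Their renewal
functions are at most $V_i$ and $V_i^*$, respectively.
\end{lem}

\begin{proof}
(a) Identify a set of paths with the formal sum of its elements, and multiply by
concatenation. Let $1$ be the empty path and $\Sc$ the set of single steps. Then
\begin{equation}\label{eq:formal}
\Gc\,\Sc=(\Gc-1)+\Omega\AND\Omega\,\Gc^*=(\Gc^*-1)+\Bc.
\end{equation}
The first identity is clear. For the second, let $s$ be the endpoint of
$\omega v$. Since $s(\omega)\succeq s$, we cannot have $s\succ0$. So either
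$\omega v$ is a block or $0\succ s$, and in the latter case
$\omega v\in\Gc^*$. Conversely, a non-empty path in $\Gc^*$ has an exit time, and
the remainder after that time is in $\Gc^*$.

Taking weights in the second identity gives $\nu(\Bc)=1$, because $\Gc^*$ has
finite weight. Together, the identities give $\Gc(1-\Sc)\Gc^*=1-\Bc$. Inverting
these formal series, we get $(1-\Sc)^{-1}=\Gc^*(1-\Bc)^{-1}\Gc$. This is the
unique factorization.

(b) Fix $i$, and look only at coordinate $i$. By (B1), a sequence of blocks whose
successive endpoints are non-negative forms a non-negative path. Likewise, if the
last endpoint is minimal among the endpoints, then the path ends at its minimum.
Different sequences form different paths. This gives the bounds on the renewal
functions.

Conversely, factorize a path as in (a), and note that
$s_i(v)\le0\le s_i(u)$. If the path is non-negative, then so are the successive
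endpoints of $b_1\cdots b_n$. If the path ends at its minimum, then the last of
these endpoints is minimal among them. The length of the path is at least $n$, and
the total weight of the pairs $(v,u)$ is finite. By time reversal, $u_-(n)$ is the
probability of ending at the minimum. Hence the generating functions $U_\pm$ of
$X_i$ and $U^\nu_\pm$ of $s_i(b)$ satisfy
$U_\pm^\nu(r)\gtrsim U_\pm(r)\gtrsim(1-r)^{-1/2}$. As noted after \eqref{eq:WH},
this shows that $s_i(b)$ is balanced.
\end{proof}

\bigskip

\textbf{The overhang of a block}

\smallskip

By (B1), a block never passes below or to the left of both its endpoints. It can
rise above both of them, and this is the only way in which it can leave $Q_{+-}$
unnoticed. We define its \emph{overhang} as
$$
\eta(b)=\max\{x_2:x\text{ is a vertex of }b\}-\max\{0,s_2(b)\},
\AND\alpha(b)=h_2\bigl(\eta(b)\bigr).
$$
Distances are measured by the subadditive function
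$$
\|x\|=\max\{h_1(|x_1|),\,h_2(|x_2|)\}\ge2.
$$
For a path $w$, let $R(w)$ be the largest value of $\|\cdot\|$ on its vertices.
The \emph{size} $\Lambda(b)$ of a block is the larger of the two values which $R$
takes on the exit paths of $b$ and of $b^*$. Both $\alpha$ and $\Lambda$ are
invariant under reversal. By (B2), $R(v^*)\le\Lambda(b)$ when $b=\omega v$, and
therefore
\begin{equation}\label{eq:size}
\alpha(b)\le\Lambda(b)\AND\|s(b)\|\le2\Lambda(b).
\end{equation}

The following estimate is the heart of the proof.

\begin{pro}\label{pro:over}
The numbers $\delta_i=\int_{[2^i\le\alpha<2^{i+1}]}\Lambda\,\alpha\;d\nu$, $\;i\ge1$,
are finite, and
$$
\lim_{i\to\infty}\delta_i=0\AND\sum_{i\le J}\delta_i=o(\log J)\quad
\text{as }\;J\to\infty.
$$
\end{pro}

\begin{proof}
Let $R_n=\max_{l\le n}\|S(l)\|$. Let $m_k$ be the expected number of $n<\tau$ with
$2^k\le R_n<2^{k+1}$, plus the same quantity for $-X$. By \eqref{eq:fin}, $m_k$ is
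summable, and hence so is
$$
\overline m_k=\sum_{l\le k+1}2^{l-k}\,m_l.
$$
We shall prove that for $1\le i\le k$,
\begin{equation}\label{eq:key}
\nu\bigl[2^k\le\Lambda<2^{k+1},\;\alpha\ge2^i\bigr]\;\lesssim\;
2^{-k-i}\min\{2^{i-k},\,\overline m_k\}.
\end{equation}

Let us first see why this suffices. It gives
$\delta_i\lesssim\sum_{k\ge i}\min\{2^{i-k},\overline m_k\}$, which tends to $0$.
For fixed $k$, we use the bound $\overline m_k$ when $k-i\le2\log_2(k+1)$, and the
bound $2^{i-k}$ otherwise. This yields
$$
\sum_{i\le J}\delta_i\;\lesssim\;\sum_{k\le2J}\bigl(\overline m_k\log(k+1)+k^{-2}\bigr)
+\sum_{k>2J}2^{J-k}=o(\log J),
$$
since $\overline m_k$ is summable.

In proving \eqref{eq:key}, by (B2) we may restrict ourselves to blocks
$b=\omega v$ with $\Lambda(b)=R(\omega)$. Thus
\begin{equation}\label{eq:class}
2^k\le R(\omega)<2^{k+1}\AND R(v^*)<2^{k+1}.
\end{equation}
The measure $\nu$ is dominated by the product of the law of $\omega$ and the
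finite weight on $\Gc^*$. By Lemma \ref{lem:one}(c),
$\Prob[R_\tau\ge2^k]\lesssim4^{-k}$. This is the first of the two bounds in
\eqref{eq:key}.

For the second, we separate the blocks with $\alpha\ge2^i$ into three classes.
The first class consists of those with $R(v^*)\ge2^{i-1}$. By \eqref{eq:class},
its measure is
\begin{equation}\label{eq:easy}
\lesssim\;4^{-k}\sum_{l=i-1}^km_l\;\lesssim\;2^{-k-i}\,\overline m_k.
\end{equation}
For any other block, all vertices of the part $v$, including the exit point
$s(\omega)$, lie less than $\eta/2$ above the endpoint $s(b)$. So the highest
vertex belongs to $\omega$ and comes before time $\tau$. Its height is at least
$\eta$, and the exit point is lower than it by at least $\eta/2$. It remains to
bound the probability that $\omega$ behaves in this way for some $\eta$ with
$h_2(\eta)\ge2^i$ and satisfies \eqref{eq:class}. Consider the stopping times
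$$
\sigma=\inf\{n:h_2(|S_2(n)|)\ge2^i\}\AND\pi=\inf\{n:R_n\ge2^{k-1}\}.
$$
The highest vertex comes at or after time $\sigma$, and $\sigma<\tau$.

\smallskip

The second class is defined by $\sigma<\pi$. Let $\zeta$ be the minimum of $\tau$
and the first time with $R_n\ge2^k$. Then $\|S(\zeta)-S(\sigma)\|\ge2^{k-1}$.
Apply Lemma \ref{lem:one}(c) to both coordinates, conditionally on the past at
time $\sigma$. The probability of this class is
$$
\lesssim\;4^{-k}\,\Ex\bigl(\zeta-\sigma\,;\;\sigma<\pi\wedge\tau\bigr)
\;\le\;4^{-k}\sum_{l=i}^{k-1}m_l,
$$
which is again bounded as in \eqref{eq:easy}.

\smallskip

The third class is defined by $\pi\le\sigma$. It is contained in the event
$$
H=\bigl[\pi<\tau,\;2^{k-1}\le\|S(\pi)\|<2^{k+1}\bigr],
$$
which is determined at time $\pi$. On $H$, choose a coordinate $p$ with
$h_p(S_p(\pi))\ge2^{k-1}$. Let $q$ be the other coordinate, and put
$\gamma=V_q(S_q(\pi))$. We write $\Prob_\pi$ and $\Ex_\pi$ for conditioning on the
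past at time $\pi$.
\\[4pt]
\underline{Claim 1.} On $H$, the $\Prob_\pi$-probability of the third class is
$\lesssim2^{-i}\gamma$.

\smallskip

In this class, the descent by $\eta/2$ takes place after time $\pi$. Hence
$h_2(|S_2(n)-S_2(\pi)|)\ge2^{i-2}$ for some $n\in(\pi,\tau]$. By
Lemma \ref{lem:one}(c), this has probability
$$
\lesssim\;\Prob_\pi[\tau-\pi>4^i]+4^{-i}\,\Ex_\pi\bigl((\tau-\pi)\wedge4^i\bigr).
$$
The time $\tau$ is no later than the time when $S_q$ becomes negative. So by Lemma
\ref{lem:one}(a), both terms are $\lesssim2^{-i}\gamma$.
\\[4pt]
\underline{Claim 2.} $\;\Ex(\gamma\,;H)\lesssim2^{-k}\,\overline m_k$.

\smallskip

On $H$, let $\zeta$ now be the minimum of $\tau$ and the first $n>\pi$ with
$\|S(n)-S(\pi)\|\ge2^{k-1}$. Put $Y=\max_{\pi\le n\le\zeta}\|S(n)-S(\pi)\|$.
Suppose that $Y<2^{k-1}$. Then $\zeta=\tau$, and $S_p(\zeta)>0$ by the choice of
$p$. So the exit occurs because $S_q(\zeta)<0$, and $V_q(S_q(\zeta))=0$. Up to
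time $\zeta$, the martingale $V_q(S_q(n))$ is bounded by $2^{k+1}+Y$, which is
integrable by Lemma \ref{lem:one}(c). Optional stopping and the same lemma give
$$
\gamma=\Ex_\pi\bigl(V_q(S_q(\zeta))\bigr)\le
\Ex_\pi\bigl(2^{k+1}+Y\,;\;Y\ge2^{k-1}\bigr)\lesssim2^{-k}\,\Ex_\pi(\zeta-\pi).
$$
For $\pi\le n<\zeta$ we have $n<\tau$ and $2^{k-1}\le R_n<2^{k+2}$. Therefore
$\Ex(\zeta-\pi\,;H)\le m_{k-1}+m_k+m_{k+1}\lesssim\overline m_k$, which proves the
claim.

\smallskip

By the two claims, the third class has measure $\lesssim2^{-k-i}\,\overline m_k$.
This completes the proof of \eqref{eq:key}.
\end{proof}

\bigskip

\textbf{Separating the coordinates}

\smallskip

For the moment, let $(D,\eta)$ be any random element of $\R^2\times[0,\infty)$
with $D_1D_2\ge0$. We say that it \emph{overhangs} at $z\in[0,\infty)^2$ if
$\min\{z_2,z_2+D_2\}<\eta$. We compare two processes started at $z$.

In the first, independent copies of $(D,\eta)$ arrive at rate one, and each of
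them adds $D$ to the current position. Let $u_t(z)$ be the probability that up to
time $t$ the position stays in $[0,\infty)^2$ and no arrival overhangs at the
position which it finds.

In the second, there are two independent streams of copies, each of rate one. An
arrival in stream $i$ adds $D_i$ to coordinate $i$ and leaves the other coordinate
unchanged. The resulting coordinates $Z_1(t)$ and $Z_2(t)$ are independent. We
call an arrival \emph{faulty} if it overhangs at the position which it finds and,
in addition, either belongs to stream $2$ or has $D_1>0$. Let $\wt u_t(z)$ be the
probability that up to time $t$ the position stays in $[0,\infty)^2$ and no
arrival is faulty.

\begin{lem}\label{lem:sep}
$u_t(z)\ge\wt u_t(z)$ for all $t\ge 0$ and $z\in[0,\infty)^2$.
\end{lem}

\begin{proof}
In the first process, survival up to time $t$ amounts to a lower bound on $z_1$
and a lower bound on $z_2$, both non-negative and determined by the arrivals. So
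$f=u_t$, extended by $0$ outside $[0,\infty)^2$, is a bivariate distribution
function. Let $A$ be the event that $(D,\eta)$ does not overhang at $z$. The
generators of the two killed processes are
$$
\begin{aligned}
\Lc f(z)&=\Ex\bigl(f(z+D)\uno_A-f(z)\bigr),\\
\wt\Lc f(z)&=\Ex\bigl(f(z_1+D_1,z_2)\uno_{A\cup[D_1\le0]}
+f(z_1,z_2+D_2)\uno_A-2f(z)\bigr).
\end{aligned}
$$
On $A$, the first integrand minus the second is the mass which $f$ gives to a
rectangle, because $D_1D_2\ge0$. Off $A$, the difference is
$f(z)-f(z_1+D_1,z_2)\uno_{[D_1\le0]}\ge0$. Thus $\Lc u_t\ge\wt\Lc u_t$. Both
generators are bounded operators, and
$$
u_t-\wt u_t=\int_0^te^{(t-s)\wt\Lc}\,(\Lc-\wt\Lc)\,u_s\,ds\ge0.\qedhere
$$
\end{proof}

\bigskip

\textbf{The balanced case}

\smallskip

\begin{proof}[Proof of Theorem \ref{thm:main2}(a)]
Suppose first that $X_1X_2\ge0$ almost surely. Apply Lemma \ref{lem:sep} with
$D=X$ and $\eta=0$. By \eqref{eq:half}, $u_t(0)\gtrsim1/t$ for $t\ge1$, so that
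$\Ex(\tau_{++})=\int_0^\infty u_t(0)\,dt=\infty$. This contradicts \eqref{eq:fin}.
Hence $\Prob[X_1X_2<0]>0$.

Now let $b$ have law $\nu$, and take $D=\bigl(s_1(b),-s_2(b)\bigr)$ and
$\eta=\eta(b)$. Start a sequence of blocks at the point $(z_1,-z_2)\in Q_{+-}$. By
(B1) and the definition of $\eta$, the resulting path stays in $Q_{+-}$ if the
first process of Lemma \ref{lem:sep} survives these arrivals. The integral
$\int_0^\infty u_t(z)\,dt$ is the sum over $n\ge0$ of the probabilities of
surviving $n$ arrivals, and different sequences of blocks form different paths.
Therefore
\begin{equation}\label{eq:count}
\sum_{n\ge0}\Prob\bigl[(z_1,-z_2)+S(l)\in Q_{+-}\text{ for all }l\le n\bigr]
\;\ge\;\int_0^\infty\wt u_t(z)\,dt.
\end{equation}
We shall find $z$ for which the right hand side is infinite.

By Lemma \ref{lem:blocks}(b), $D_1$ and $D_2$ are balanced. Let $g_i$ be the
function $V$ of \S\ref{sec:dim1} for $D_i$. It is at most $h_i$, and so is the
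function $h$ for $D_i$. Let $\Prob_z^\uparrow$ be the law of the two streams when
each coordinate is conditioned to stay non-negative by means of $g_i$. Under this
law the streams are still independent, and in stream $i$ arrivals occur with
intensity
$$
\frac{g_i(Z_i+D_i)}{g_i(Z_i)}\;d\nu.
$$
Faulty arrivals are recorded, but they do not stop the process.
\\[4pt]
\underline{Claim.} For all $z\in[0,\infty)^2$ and $t\ge1$,
\begin{equation}\label{eq:haz}
\Prob_z^\uparrow\bigl[\text{some arrival in }(t,3t]\text{ is faulty}\bigr]
\;\lesssim\;\int\Lambda\,\min\Bigl\{\frac{\alpha^2}{\sqrt t},\,\sqrt t\Bigr\}\,d\nu.
\end{equation}

\smallskip

We bound the expected number of faulty arrivals, fixing the block $b$ and
integrating over it at the end. We use \eqref{eq:size} throughout. Let $\theta$
be the time when the unconditioned process $Z_2$ becomes negative. By the Markov
property at time $t$ and Lemma \ref{lem:one}(a), (b), for $a\ge0$,
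\begin{equation}\label{eq:occ}
\frac1{g_2(z_2)}\int_t^{3t}\Prob\bigl[\theta>s,\;a\le Z_2(s)<a+\eta\bigr]\,ds
\;\lesssim\;\frac{\min\{t,\;\alpha\,h_2(a+\eta)\}}{\sqrt t}.
\end{equation}

Consider stream $2$. If $D_2>0$, a faulty arrival requires $0\le Z_2<\eta$, and
then $g_2(Z_2+D_2)\le3\Lambda$. If $D_2<0$, it requires
$|D_2|\le Z_2<|D_2|+\eta$. Then $g_2(Z_2+D_2)\le\alpha$, and
$h_2(|D_2|+\eta)\le3\Lambda$. In both cases, \eqref{eq:occ} bounds the contribution
of $b$ by a constant times $\Lambda\min\{t,\alpha^2\}/\sqrt t$.

In stream $1$, a faulty arrival requires $D_1>0$ and $Z_2<\eta$. For $s\ge t$,
subadditivity and Lemma \ref{lem:one}(a) give
$$
\Ex_z^\uparrow\Bigl(\frac{g_1(Z_1(s)+D_1)}{g_1(Z_1(s))}\Bigr)
\le1+2\Lambda\,\Ex_z^\uparrow\Bigl(\frac1{g_1(Z_1(s))}\Bigr)
\lesssim1+\frac\Lambda{\sqrt t}.
$$
By \eqref{eq:occ}, the $\Prob_z^\uparrow$-expected time in $(t,3t]$ during which
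$Z_2<\eta$ is $\lesssim\min\{t,\alpha^3/\sqrt t\}$. By independence, the
contribution of $b$ is at most a constant times the product of these two bounds.
Since $\alpha\le\Lambda$, that product is again
$\lesssim\Lambda\min\{\alpha^2/\sqrt t,\sqrt t\}$, as one sees by distinguishing
$\alpha\le\sqrt t$ from $\alpha>\sqrt t$. This proves the claim.

\smallskip

Let $\Fc_j$ be the past at time $2^j$, and let $N_j$ be the event that some arrival
in $(2^j,2^{j+1}]$ is faulty. By the Markov property and \eqref{eq:haz} with
$t=2^{j-1}$,
$$
\Prob_z^\uparrow[N_j\mid\Fc_{j-1}]\le\ep_j:=C\sum_{i\ge1}\delta_i\,2^{-|i-j/2|}.
$$
By Proposition \ref{pro:over}, $\ep_j\to0$ and $\sum_{j\le J}\ep_j=o(\log J)$. Fix
$j_0$ such that $\ep_j\le1/8$ for $j\ge j_0$. Let $E$ be the event that no arrival
up to time $2^{j_0}$ is faulty.

Let $z_1,z_2\to\infty$. We have $|g_i(z_i+y)-g_i(z_i)|\le g_i(|y|)$ for
$y\ge-z_i$, and $g_i(z_i)\to\infty$. So the density of $\Prob_z^\uparrow$ on
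$\Fc_{j_0}$ tends to $1$ almost surely, and hence in $L^1$. The unconditioned
probability of $E$ tends to $1$. We can therefore fix $z$ with
$\Prob_z^\uparrow(E)\ge1/2$. Lemma \ref{lem:gap} now yields
$$
\Prob_z^\uparrow[\text{no arrival up to time }2^J\text{ is faulty}]\ge J^{-1/8}
\qquad\text{for all large }J.
$$
By Lemma \ref{lem:one}(d), the $\Prob_z^\uparrow$-probability that
$g_i(Z_i(2^J))>J^{1/4}2^{J/2}$ for some $i$ is $O(J^{-1/4})$. We remove this event
and return to the unconditioned law. Since $g_i(z_i)\ge1$, we get for large $J$
$$
\wt u_{2^J}(z)\ge\tfrac12\,J^{-1/8}\cdot J^{-1/2}\,2^{-J}.
$$
As $\wt u_t(z)$ decreases in $t$ and $\sum_JJ^{-5/8}=\infty$, both sides of
\eqref{eq:count} are infinite.

Finally, suppose that $\Prob[X_1>0,\,X_2<0]>0$. Then with positive probability the
walk reaches $(z_1,-z_2)+Q_{+-}$ without leaving $Q_{+-}$. The left hand side of
\eqref{eq:count} increases with $z$, so that $\Ex(\tau_{+-})=\infty$.
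\end{proof}

\bigskip

\textbf{One balanced coordinate, and positive drift in the others}

\smallskip

\begin{proof}[Proof of Theorem \ref{thm:main2}(b)]
The upper bound holds because $X_1$ is balanced. For the lower bound, let
$\Prob^\uparrow$ be the law of the $d$-dimensional walk when its first coordinate,
started at $0$, is conditioned to stay non-negative by means of $V_1$. Put
$c=\min_{i\ge2}\Ex(X_i)>0$. Let $N_j$ be the event that
$$
\bigl|S_i(n)-S_i(2^j)-(n-2^j)\,\Ex(X_i)\bigr|>c\,2^{j-2}
\quad\text{for some }\;i\ge2,\;n\in(2^j,2^{j+1}].
$$
By the strong law of large numbers, $p_j=\Prob(N_j)\to0$. Let $M_j$ be the largest
value of $|S_1(n)-S_1(2^j)|$ for $n$ in the same range. By Lemma \ref{lem:one}(c),
$\Ex(h_1(M_j);N_j)\lesssim\lambda p_j+2^j/\lambda$ for every $\lambda>0$. So this
expectation is $\lesssim(2^jp_j)^{1/2}$.

We have $V_1(S_1(2^{j+1}))\le V_1(S_1(2^j))+h_1(M_j)$, and $(M_j,N_j)$ is
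independent of the past $\Fc_j$ at time $2^j$. The martingale property and Lemma
\ref{lem:one}(a) therefore give
$$
\Prob^\uparrow[N_j\mid\Fc_{j-1}]\le p_j+C\,2^{-j/2}\,\Ex\bigl(h_1(M_j);N_j\bigr)
\lesssim\sqrt{p_j}\,.
$$
Fix $j_0$ so large that these probabilities are at most $1/8$ for $j\ge j_0$. Then
choose $z=(0,z_2,\dots,z_d)\in[0,\infty)^d$ such that the event
$$
E=\bigl[z_i+S_i(n)\ge c\,2^{j_0}\;\text{ for all }\;i\ge2,\;n\le2^{j_0}\bigr]
$$
has $\Prob^\uparrow(E)\ge1/2$.

Suppose that $E$ occurs and that none of the $N_j$ with $j_0\le j<J$ does. By
induction, $z_i+S_i(2^j)\ge c\,2^{j-1}$ for $i\ge 2$ and $j_0\le j\le J$, and
$z+S(n)$ stays in $[0,\infty)^d$ up to time $2^J$. By Lemma \ref{lem:gap}, this
event has $\Prob^\uparrow$-probability $2^{-o(J)}$. For any $\ep>0$, Lemma
\ref{lem:one}(d) allows us to require in addition that
$V_1(S_1(2^J))\le2^{(1/2+\ep)J}$. So the unconditioned walk started at $z$ survives
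up to time $2^J$ with probability at least $2^{-(1/2+\ep)J-o(J)}$. Since
$\Prob[X\in(0,\infty)^d]>0$, the walk started at $0$ can reach $z+[0,\infty)^d$
without leaving the orthant. Monotonicity in the starting point and in time
completes the proof.
\end{proof}

\section{The 2-dimensional Lindley process}\label{sec:Lindley}

\begin{proof}[Proof of Lemma \ref{lem:rel}]
By induction, coordinate $i$ of $W_e(n)$ equals
$\max_{k\le n}e_iS_i(k)-e_iS_i(n)$. Thus
\begin{equation}\label{eq:corner}
W_e(n)=0\iff S(n)-S(k)\in Q_e\;\text{ for all }\;k\le n.
\end{equation}
Reversing the order of the first $n$ steps gives the identity. The state $0$ is
recurrent if and only if its expected number of visits is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
By Theorem \ref{thm:main2}(a), one of the four times $\tau_e$ has infinite mean.
By Lemma \ref{lem:rel}, the corresponding process is recurrent. It is null
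recurrent because $\Prob[W_e(n)=0]=O(n^{-1/2})$. This proves (a). Statement (c)
follows in the same way from Theorem \ref{thm:main2}(b).

Now let $X$ be as in (b). If a coordinate vanishes almost surely, then we are in
the one-dimensional symmetric case, which is recurrent. Otherwise both coordinates
are balanced. By symmetry and (a), one of $\tau_{++}$ and $\tau_{+-}$ has infinite
mean. So it suffices to show that $\Prob[\tau_{++}>n]\ge\Prob[\tau_{+-}>n]$.

Put $X'=(X_1,-X_2)$, and let
$$
\Delta(a,b)=\Prob[X_1\ge a,\,X_2\ge b]-\Prob[X_1'\ge a,\,X_2'\ge b].
$$
The vectors $X$ and $X'$ are symmetric and have the same marginals. Taking
complements shows that $\Delta(a,b)$ equals the right-hand limit of
$\Delta(\cdot\,,b)$ at $-a$, and also that of $\Delta(a,\cdot)$ at $-b$. Hence our
hypothesis implies $\Delta\ge0$ on all of $\R^2$. Consequently
$\Ex f(z+X)\ge\Ex f(z+X')$ for every bivariate distribution function $f$.

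Let $f_n(z)$ and $f_n'(z)$ be the probabilities that the walks with steps $X$ and
$X'$, started at $z$, stay in $Q_{++}$ at the times $0,\dots,n$. These are
distribution functions of $z$. If $f_n\ge f_n'$, then for $z\in Q_{++}$,
$$
f_{n+1}(z)=\Ex f_n(z+X)\ge\Ex f_n'(z+X)\ge\Ex f_n'(z+X')=f'_{n+1}(z).
$$
By induction, $f_n(0)\ge f_n'(0)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:corner}]
By \eqref{eq:corner}, $S(n)$ is a corner of the bounding box if and only if
$W_e(n)=0$ for some $e$. If neither coordinate vanishes almost surely, apply
Theorem \ref{thm:main1}(a). Otherwise, the statement is the one-dimensional one.
\end{proof}

\bigskip

\textbf{Discussion}

\smallskip

\emph{Notions of recurrence.} Recurrence of the origin implies topological
recurrence on a limit set, from every starting point. This follows from the
contraction argument in \cite[\S4]{PW}. Under the standing assumption of that
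paper, $\Prob[X\in(0,\infty)^2]>0$, the two notions are equivalent.

\medskip

\emph{Sharpness.} For a non-degenerate Gaussian step with $\rho\ne0$, two of the
four processes are transient, so that the choice of signs in Theorem
\ref{thm:main1}(a) cannot be avoided. For three independent balanced coordinates,
each octant has survival probability of order $n^{-3/2}$. Thus Theorem
\ref{thm:main1}(a) and Corollary \ref{cor:corner} are false in dimension three.

\medskip

\emph{Other wedges.} Symmetry is preserved by linear maps. So if a ray divides a
half-plane into two closed wedges with apex $0$, then every symmetric random walk
has infinite mean exit time from at least one of the two.

\medskip

\emph{What is not proved.} We do not give a necessary and sufficient condition
for the recurrence of one prescribed process $W_e$ under an arbitrary law. We
also do not know whether one of the four processes is recurrent for \emph{every}
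planar random walk. Part (a) of Lemma \ref{lem:blocks}, and Lemma \ref{lem:sep},
do not use that the coordinates are balanced. Proposition \ref{pro:over} and the
estimate \eqref{eq:haz} do, because they need the same exponent $1/2$ on both
sides of each axis.

\end{document}
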